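\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hM}{\widehat M}
\newcommand{\hR}{\widehat R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
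\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Actions of the cyclic group $C_p$ on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cyclic group $C_p$ of prime order we list, up to cocycle conjugacy, all outer actions on stable Kirchberg algebras that lie in the equivariant bootstrap class and for which the algebra and the crossed product have finitely generated $K$-theory. K\"ohler's invariant turns this into a problem about exact modules over a certain ring, which had been solved only for special classes of modules. Our solution rests on a splitting theorem: after completion at $p$, every finitely generated exact module is a sum of strings and bands. As a consequence we determine which of these actions are $KK^{C_p}$-equivalent to actions on commutative algebras. We also answer a question of Meyer by showing that the whole bootstrap class has commutative models if and only if $p=2$.
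\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connes classified the periodic automorphisms of the hyperfinite $\mathrm{II}_1$ factor in the 1970s \cite{C}. In particular, that factor carries only one outer action of $G=C_p$ up to conjugacy. On a Kirchberg algebra, meaning a separable, nuclear, simple, purely infinite $C^*$-algebra, there are many more actions, because an action leaves traces in $K$-theory. Izumi \cite{I} began their classification under hypotheses such as the Rokhlin property. Gabe and Szab\'o \cite{GS} have since proved that outer actions on stable Kirchberg algebras are determined up to cocycle conjugacy by their classes in the equivariant Kasparov category $KK^G$.

K\"ohler \cite{K} attaches to a $G$-$C^*$-algebra $A$ a module $M(A)$ over a ring $\Lambda$. It consists of six abelian groups arranged around a hexagon, with an exact sequence running in each direction. Objects of the equivariant bootstrap class correspond bijectively to countable exact $\Lambda$-modules. To learn what the actions are, one still has to classify these modules.

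That problem was taken up by Meyer \cite{M}. He described the exact modules satisfying various vanishing or divisibility conditions, and then treated the case where $K_*(A)$ is a cyclic group. Already there the answer involves ten families, found case by case, together with their extensions by uniquely $p$-divisible modules. Later work computed the Balmer spectrum \cite{DM} and extended the invariant to cyclic groups of squarefree order \cite{MN}, but we know of no classification of exact modules that goes beyond \cite{M}.

This paper solves the problem for all actions of \dfn{finite type}. These are the actions in the bootstrap class for which $K_*(A)$ and $K_*(A\rtimes G)$ are finitely generated. We define two families of modules over the $p$-adic completion $\hL$. A \emph{string} $S(w)$ depends on a word $w$, which records a walk on the hexagon and has two ends, each a side of the hexagon. A \emph{band} $B(w,T)$ depends on a cyclic word $w$ and an invertible matrix $T$ over $\F_p$. Section~\ref{se:strings} has the definitions.

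\begin{thm}\label{th:intro-split}
Every finitely generated exact $\hL$-module is a finite direct sum of strings and bands.
\end{thm}

The decomposition is unique once bands with the same primitive cyclic word are collected together. We also determine what is lost by completing. The sides of the hexagon are numbered by $e\in\Z/6$, and each carries a ring $R_e$. It is $\Z$ for $e=0,3$ and the cyclotomic ring $\Z[\zeta_p]$ otherwise. Say that a collection of words has \dfn{lens type} if some word has ends $0$ and $3$, and no word has exactly one end in $\{0,3\}$.

\begin{thm}\label{th:intro-classify}
Cocycle conjugacy classes of outer actions of finite type of $C_p$ on stable Kirchberg algebras correspond bijectively to the following data:
\begin{enumerate}[(a)]
\item a finite collection of words, with repetitions allowed;
\item for each primitive cyclic word $w$, a conjugacy class of invertible matrices $T_w$ over $\F_p$, of size zero for all but finitely many $w$;
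\item for each side $e$, the isomorphism class of a finite $R_e$-module $U_e$ of order prime to $p$;
\item for each $e\in\{1,2,4,5\}$ that is an end of a word in \textup{(a)}, an ideal class $\mathfrak a_e$ of $\Z[\zeta_p]$;
\item if the collection \textup{(a)} has lens type, an element $\delta\in\F_p^\times/\{\pm1\}$.
\end{enumerate}
\end{thm}

The idea for Theorem~\ref{th:intro-split} comes from Dugger, Hazel, and May \cite{DHM}. They classify finite modules over the $C_2$-spectrum $H\underline{\Z/2}$ by passing to complexes of projectives and changing bases until the complex falls apart into strands. The lengths of two strands decide which of them may be added to the other. We apply this to a projective presentation of $M(A)$. The new difficulty is that every basis element lies on two strands, one for each side of the hexagon that meets its vertex, and the two impose different orders. Strings and bands are what remains when the orders are reconciled.

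\begin{remark}
Strings and bands go back to Gelfand--Ponomarev \cite{GP} and Nazarova--Roiter \cite{NR}. Proposition~\ref{pr:order} below shows that $\hL$ is a nodal order. Given that fact and Proposition~\ref{pr:resolution}, Theorem~\ref{th:intro-split} can also be extracted from the general theory of such rings \cite{BD,BT}. We give a direct proof. The passage to Theorem~\ref{th:intro-classify} follows the pattern of the classification of $\Z[C_p]$-modules by Reiner \cite{R} and Levy \cite{L}.
\end{remark}

\medskip

The classification also answers a question about spaces. The bootstrap class consists of the actions that are $KK^G$-equivalent to actions on type~I algebras \cite{DEM}. Meyer leaves open in \cite[Section 1]{M} whether commutative algebras suffice. For a cyclic word $w$, let $2\nu(w)$ be the number of steps that its walk takes along side $1$ minus the number that it takes along side $4$.

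\begin{thm}\label{th:intro-comm}
An action of finite type is $KK^G$-equivalent to an action on a separable commutative $C^*$-algebra if and only if the following conditions hold.
\begin{enumerate}[(i)]
\item For $e=1,4$, the class $\mathfrak a_e$ is trivial whenever it is defined, and $U_e\cong\Z[\zeta_p]\otimes H_e$ for an abelian group $H_e$.
\item For every primitive cyclic word $w$ and every $k\in\F_p^\times$, the matrix $T_w$ is conjugate to $k^{\nu(w)}T_w$.
\end{enumerate}
Every object of the bootstrap class has a commutative model if and only if $p=2$.
\end{thm}

For odd $p$, condition (ii) already fails for an action on the stabilized Cuntz algebra $\cO_{p+1}$. See Example~\ref{ex:cuntz}.

\subsection{Organization of the paper}
Section 2 recalls K\"ohler's invariant and the results about it that we use. In Section 3 we describe $\Lambda$ as an order and characterize exact modules by their resolutions. Section 4 introduces strings and bands and states the splitting theorem in its precise form. We deduce Theorem~\ref{th:intro-classify} in Section 5, where we also discuss actions that are not of finite type, and Theorem~\ref{th:intro-comm} in Section 6. The splitting theorem is proved in Section 7.

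\subsection{Notation and terminology}
Throughout, $p$ is a prime, $G=C_p$, and $N(z)=1+z+\dots+z^{p-1}$. A hat denotes $\Z_p\otimes(-)$. Modules are left modules and $C^*$-algebras are separable.

\section{Background on K\"ohler's invariant}

In this section we state the known results that reduce our problem to algebra.

\medskip

\subsection{The hexagon}
Take a hexagon with vertices $i\in\Z/6$, in which side $e$ joins $e$ to $e+1$. Give it arrows $x_e\colon e\to e+1$ and $y_e\colon e+1\to e$, and put $x=\sum x_e$ and $y=\sum y_e$. Let
\[
f_e(z)=z\quad(e=0,3),\qquad f_e(z)=p-N(1-z)\quad(e=1,2,4,5).
\]
Note that $f_e(0)=0$. The ring $\Lambda$ is the integral path ring of this quiver modulo the relations $x^2=y^2=0$ and
\begin{equation}\label{eq:rel}
f_i(yx)+f_{i-1}(xy)=p\qquad\text{at the vertex $i$.}
\end{equation}
Write $1_i$ for the idempotent at $i$, and set $P_i=\Lambda1_i$ and $M^i=1_iM$. A module is \dfn{exact} if $\ker x=\im x$ and $\ker y=\im y$.

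Let $D$ be the mapping cone of the unit map $\C\to C(G)$. K\"ohler's invariant of a $G$-$C^*$-algebra $A$ has
\begin{gather*}
M^0=KK_0^G(C(G),A)=K_0(A),\qquad M^1=KK_0^G(\C,A)=K_0(A\rtimes G),\\
M^2=KK_0^G(D,A),
\end{gather*}
and $M^3,M^4,M^5$ are the corresponding odd groups. The natural operations among these groups form the ring $\Lambda$. This is Meyer's presentation of K\"ohler's ring \cite[Section 5]{M}, with the $\Z/2$-grading unfolded into six vertices. Indeed, for $i\equiv0,1,2\pmod 3$ the relation \eqref{eq:rel} reads
\[
yx=N(1-xy),\qquad xy=N(1-yx),\qquad N(1-xy)+N(1-yx)=p.
\]
On $M^0$ the operator $s=1-xy$ is the action of a generator of $G$. On $M^1$ the operator $t=1-yx$ is multiplication by a nontrivial character. The invariant of the object representing $M^i$ is $P_i$.

\subsection{Classification by modules}
The \dfn{bootstrap class} is the localizing subcategory of $KK^G$ generated by $\C$ and $C(G)$.

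\begin{thm}[K\"ohler \cite{K}; see also \cite{M}]\label{th:kohler}
The assignment $A\mapsto M(A)$ is a bijection from $KK^G$-equivalence classes in the bootstrap class to isomorphism classes of countable exact $\Lambda$-modules. Such modules have projective resolutions of length one. For $A$ in the bootstrap class there is a natural exact sequence
\[
0\to\Ext^1_\Lambda(M(\Sigma A),M(B))\to KK_0^G(A,B)\to\Hom_\Lambda(M(A),M(B))\to0.
\]
\end{thm}

\begin{thm}[{\cite[Theorem A]{GS}, \cite[Theorem 2.1]{M}}]\label{th:GS}
Two outer actions of $G$ on stable Kirchberg algebras are cocycle conjugate if and only if they are $KK^G$-equivalent. Every action on a nuclear $C^*$-algebra is $KK^G$-equivalent to such an action.
\end{thm}

Type~I algebras are nuclear, so the last statement covers the bootstrap class. By exactness, $M(A)$ is finitely generated as soon as $K_*(A)$ and $K_*(A\rtimes G)$ are. Theorem~\ref{th:intro-classify} is therefore a classification of the finitely generated exact $\Lambda$-modules.

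\section{$\Lambda$-modules}

Here we show that $\Lambda$ is glued together from six hereditary orders. We then recognize the exact modules by their projective dimension.

\medskip

\subsection{The sides of the hexagon}
Let $R_e=\Z[z]/(f_e(z)-p)$ and let $\pi_e$ be the class of $z$. The pair $(R_e,\pi_e)$ is $(\Z,p)$ for $e=0,3$ and $(\Z[\zeta_p],1-\zeta_p)$ otherwise. In both cases $\hR_e$ is a discrete valuation ring with uniformizer $\pi_e$ and residue field $\F_p$. Put
\[
\Gamma_e=\begin{pmatrix}R_e&\pi_eR_e\\R_e&R_e\end{pmatrix},\qquad
x_e=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
y_e=\begin{pmatrix}0&\pi_e\\0&0\end{pmatrix},
\]
with rows and columns indexed by the vertices $e$ and $e+1$. We write $c_e=x_e+y_e$ in both $\Lambda$ and $\Gamma_e$. In $\Gamma_e$ one has $c_e^2=\pi_e$ and $\Gamma_e/c_e\Gamma_e=\F_p^2$.

\begin{prop}\label{pr:order}
These matrices identify $\Lambda$ with the subring of $\prod_e\Gamma_e$ in which the two diagonal entries belonging to each vertex have the same residue in $\F_p$.
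\end{prop}

\begin{proof}
The matrices satisfy the relations, so $\Lambda$ maps to this subring. A nonzero path of positive length alternates between $x$ and $y$, and therefore stays on one side. Let $J_e\subset\Lambda$ be the span of those on side $e$. Multiplying \eqref{eq:rel} by $x_e$ or $y_e$ gives $f_e(c_e^2)c_e=pc_e$. Thus $J_e$ is an $R_e$-module generated by $x_e$, $y_e$, $x_ey_e$, and $y_ex_e$. These four elements map to a basis of $c_e\Gamma_e$. Hence $J=\sum J_e$ maps isomorphically onto $\prod c_e\Gamma_e$. The quotient is $\F_p^6$ in both rings.
\end{proof}

It follows that $\widehat J$ is the Jacobson radical of $\hL$, and that finitely generated projective $\hL$-modules are sums of the $\widehat P_i$. It also follows that
\[
\Lambda[1/p]=\prod_e\mathrm{Mat}_2(R_e[1/p]).
\]
Every $\Lambda[1/p]$-module is exact. For any module $M$ the group $xM^e$ is an $R_e$-module, with $\pi_e$ acting as $xy$. Under Morita equivalence, $M[1/p]$ corresponds to the six modules $(xM^e)[1/p]$.

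\subsection{Resolutions}

\begin{prop}\label{pr:resolution}
A finitely generated $\hL$-module $X$ is exact if and only if its minimal projective resolution has the form $0\to Q\to P\to X\to0$.
\end{prop}

\begin{proof}
First, $\hL$ itself is exact. An element of $1_i\hL$ has a component on side $i$ and one on side $i-1$. It is killed by $x$ exactly when the first component vanishes. The second then lies in $1_ic_{i-1}\widehat\Gamma_{i-1}=x_{i-1}\hL$. The same argument applies to $y$.

Now $\widehat J=x\hL\oplus y\hL$ as a right module. By the previous paragraph, the summands have free resolutions whose differentials are all $x$ and all $y$, respectively. So
\[
\Tor_2^{\hL}(\hL/\widehat J,X)\cong\Tor_1^{\hL}(\widehat J,X)\cong(\ker x/\im x)\oplus(\ker y/\im y).
\]
The left side vanishes exactly when the minimal resolution stops in degree one.
\end{proof}

\section{Strings and bands}\label{se:strings}

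We now define the modules that occur in the splitting theorem.

\begin{defn}
A \dfn{word} is a sequence $w=(e_0,\dots,e_{2n+1};\ell_1,\dots,\ell_{2n})$, with $n\geq0$, of sides $e_j$ and positive integers $\ell_j$ such that
\begin{enumerate}[(i)]
\item $e_0$ is even and $e_{j+1}=e_j\pm1$;
\item $\ell_j$ is even if and only if $e_{j-1}=e_{j+1}$.
\end{enumerate}
Its \dfn{ends} are $e_0$ and $e_{2n+1}$. A \dfn{cyclic word} is a sequence $(e_j,\ell_j)_{j\in\Z/2n}$, with $n\geq1$, that satisfies the same conditions. It is taken up to rotation by an even number of places, and it is \dfn{primitive} if it is not a repetition of a shorter cyclic word.
\end{defn}

Let $v_j$ be the vertex shared by $e_j$ and $e_{j+1}$. The word describes a walk that goes from $v_{j-1}$ to $v_j$ in $\ell_j$ steps, back and forth along the side $e_j$. We call this part of the walk its $j$th \dfn{run}. Observe that every word has one even end and one odd end.

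The \dfn{string} $S(w)$ is the $\hL$-module with generators $g_0,\dots,g_n$, where $g_k$ lies at the vertex $v_{2k}$, and relations
\begin{equation}\label{eq:string}
c_{e_{2k-1}}^{\ell_{2k-1}}\,g_{k-1}+c_{e_{2k}}^{\ell_{2k}}\,g_k=0\qquad(1\leq k\leq n).
\end{equation}
Both terms lie at the vertex $v_{2k-1}$. The six words with $n=0$ give the $\widehat P_i$.

Next let $w$ be a cyclic word and $T\in\GL_m(\F_p)$, and lift $T$ to $\GL_m(\Z_p)$. The \dfn{band} $B(w,T)$ has generators $g_0(u),\dots,g_{n-1}(u)$ that depend linearly on $u\in\Z_p^m$. Its relations are \eqref{eq:string} for every $u$, with the convention $g_n(u)=g_0(Tu)$. Regrouping the generators shows that
\begin{equation}\label{eq:unroll}
B\bigl(w^r,\ \text{companion matrix of }h(z)\bigr)\cong B\bigl(w,\ \text{companion matrix of }h(z^r)\bigr).
\end{equation}

On any one side, each generator occurs in at most one relation. So the presenting map becomes injective over every $\widehat\Gamma_e$, and it is therefore injective. By Proposition~\ref{pr:resolution}, strings and bands are exact.

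\begin{thm}\label{th:split}
\mbox{}
\begin{enumerate}[(a)]
\item Every finitely generated exact $\hL$-module is isomorphic to a finite sum
\[
\bigoplus_aS(w_a)\oplus\bigoplus_wB(w,T_w),
\]
in which the second sum runs over distinct primitive cyclic words. Two such sums are isomorphic if and only if they have the same words $w_a$, counted with multiplicity, and conjugate matrices $T_w$ for every $w$.
\item Suppose the term of the $j$th run in \eqref{eq:string} is multiplied by a unit of $\hR_{e_j}$ with residue $u_j$. This does not change $S(w)$, and it changes $B(w,T)$ into $B(w,uT)$, where $u=\prod_ju_j^{(-1)^j}$.
\item The ring $\End(S(w))$ is local with residue field $\F_p$.
\end{enumerate}
\end{thm}

\begin{proof}
This is postponed to Section~\ref{se:proof}.
\end{proof}

Only a few of the summands can occur when $K_*(A)$ has no $p$-torsion.

\begin{cor}
Suppose $A$ has finite type and $K_*(A)$ has no $p$-torsion. Then $\hM(A)$ is a sum of projectives and of strings with $n=1$ for which $(e_1,e_2;\ell_1,\ell_2)$ is one of
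\[
(1,0;\ell,1),\qquad(1,2;\ell,1),\qquad(3,4;1,\ell),\qquad(5,4;1,\ell)\qquad(\ell\geq1).
\]
\end{cor}

\begin{proof}
Consider a run of length $\ell$ on side $e$, belonging to a generator $g$. The elements $c_e^jg$ with $1\leq j\leq\ell$ are torsion, since they vanish after inverting $p$. They are also nonzero. Otherwise $c_e^\ell g$ would be a combination of relations that is a basis element over $\widehat\Gamma_e$ and zero on the other sides, which Proposition~\ref{pr:order} forbids. So these elements avoid the vertices $0$ and $3$. If $e\neq1,4$, this forces $\ell=1$ and puts $g$ at $0$ or $3$.

A generator with two runs is torsion, and at least one of its runs is off the sides $1$ and $4$. So there is no such generator. This excludes bands and strings with $n\geq2$. When $n=1$ the relation is not at $0$ or $3$, which leaves the four cases listed.
\end{proof}

\begin{example}\label{ex:cuntz}
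Let $d\colon Q\to P$ be the presentation of a band with $T$ of size $m$. The inclusions $d\widehat JQ\subset dQ\subset\widehat JP\subset P$ show that the band has $m$ composition factors $\F_p$ for each visit of its walk to a vertex. The same holds for a string, with $m=1$, if the walk is continued forever along both ends.

For an action on the stabilization of $\cO_{p+1}$ we have $M^0=\Z/p$ and $M^3=0$, so the walk visits $0$ once and avoids $3$. The possibilities are the string $(4,5,0,1;1,1)$ and the bands with one generator and one relation
\[
c_1^{2k}g+Tc_0^2g=0\qquad\text{or}\qquad c_5^2g+Tc_4^{2k}g=0,
\]
where $k\geq1$ and $T\in\F_p^\times$. These bands have $\nu=k$ and $\nu=-k$. They satisfy condition (ii) of Theorem~\ref{th:intro-comm} exactly when $p-1$ divides $k$.
\end{example}

\section{Algebraic consequences of the splitting theorem}

In this section we descend from $\hL$ to $\Lambda$ and prove Theorem~\ref{th:intro-classify}. We then describe what the splitting theorem gives without finite generation.

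\medskip

\subsection{The invariants}
Let $M$ be a finitely generated exact $\Lambda$-module. The data (a) and (b) of Theorem~\ref{th:intro-classify} come from splitting $X=\hM$. Let $U_e$ be the prime-to-$p$ torsion of $xM^e$, and let $L_e(M)$ be the quotient of $xM^e$ by all of its torsion. Then $L_e(M)$ is a projective $R_e$-module, and $\mathfrak a_e$ is its Steinitz class.

Define $L_e(X)$ in the same way, so that $L_e(X)=\widehat{L_e(M)}$. By exactness, $xX^e\cong X^e/xX^{e-1}$, which is the part of $\widehat\Gamma_e\otimes_{\hL}X$ at the vertex $e$. The presentations therefore show that $L_e(X)$ has a basis with one element for each string that ends on side $e$. This element is $xg$ or $xyg$, where $g$ is the generator at that end.

For $e=0,3$, let $d_e\in\F_p^\times/\{\pm1\}$ be the determinant of a $\Z$-basis of $L_e(M)$ with respect to this basis. If the words have lens type, put $\delta=d_0/d_3$. The next lemma shows that $\delta$ does not depend on the splitting.

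\begin{lemma}\label{le:det}
Let $\mathcal E$ be the set of sides on which some string of $X$ ends. Taking determinants on the $L_e(X)$ gives a map $\Aut(X)\to\prod_{e\in\mathcal E}\hR_e^\times$. Its image is generated by $\prod(1+\pi_e\hR_e)$ and the elements that equal some $u\in\Z_p^\times$ at both ends of one string and $1$ elsewhere.
\end{lemma}

\begin{proof}
Multiplying one string by $u$ gives the elements of the second kind. Suppose $g$ is the generator at an end $e$ and $a\in\hR_e$. Send $g$ to $g+ac_e^2g$ and fix the other generators. This preserves the relations, because a relation involving $g$ uses the other side at its vertex. The resulting automorphism has determinant $1+a\pi_e$ on side $e$ and $1$ on the other sides.

For the converse, use Theorem~\ref{th:split}(c) and the Krull--Schmidt description of $\End(X)$ modulo its radical. Every automorphism is a product of an automorphism of the bands, invertible $\Z_p$-matrices acting on the copies of each string, and an element $1+\varphi$ with $\varphi$ in the radical. Bands contribute nothing to $L_e(X)$. The matrices give elements of the second kind. Finally, $\varphi$ is nilpotent modulo $p$, so $1+\varphi$ has determinant $1$ modulo $\pi_e$.
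\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro-classify}]
Let $U$ be the prime-to-$p$ torsion of $M$. It is a $\Lambda[1/p]$-module, and $(M/U)[1/p]$ is projective over $\Lambda[1/p]$. Hence $\Ext^1_\Lambda(M/U,U)=0$ and $U$ splits off. It is determined by the modules $U_e$, which can be arbitrary. We may now assume $U=0$.

Fix a sum $X$ of strings and bands. By the arithmetic square, a finitely generated $\Lambda$-module with completion $X$ is the same thing as a finitely generated $\Lambda[1/p]$-module $E$ together with an isomorphism $\Q_p\otimes E\cong X[1/p]$. Every such module is exact, since $X$ and $E$ are. When $E$ is torsion-free, the data amount to finitely generated $R_e$-submodules $L_e\subset L_e(X)$ with $\widehat L_e\cong L_e(X)$ via the inclusion. Isomorphism classes of modules correspond to $\Aut(X)$-orbits of such families. All Steinitz classes occur for $e\in\mathcal E$.

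Fix one family $(L_e)$. The orbits having the same Steinitz classes form the double coset space
\[
\Aut(X)\,\Big\backslash\prod_{e\in\mathcal E}\GL(L_e(X))\Big/\prod_{e\in\mathcal E}\GL(L_e).
\]
The image of $\Aut(X)$ is open, because $\End(X)[1/p]=\prod\End(L_e(X))[1/p]$ and $1+p\End(X)$ consists of automorphisms. Write $L_e\cong R_e^{r-1}\oplus\mathfrak a$ with $\mathfrak a$ an ideal prime to $p$. Elementary matrices with an entry in $\mathfrak a$ preserve $L_e$, and $\mathfrak a$ is dense in $\hR_e$. So the closure of $\GL(L_e)$ contains $\SL(L_e(X))$. It follows that the determinant identifies the double coset space with the quotient of $\prod\hR_e^\times$ by $\prod R_e^\times$ and the group of Lemma~\ref{le:det}.

By the lemma we may reduce each factor to $\F_p^\times$. The cyclotomic units $(1-\zeta_p^k)/(1-\zeta_p)$ have every nonzero residue $k$, so the factors with $e\neq0,3$ disappear. There remains a copy of $\F_p^\times/\{\pm1\}$ for each $e\in\mathcal E\cap\{0,3\}$, modulo the contributions of the strings. A string with exactly one end in $\{0,3\}$ kills the factor at that end. The other factor, if present, is then killed by any string that ends there. So the quotient is trivial unless the words have lens type. In that case we divide by the diagonal, and $\delta$ identifies the quotient with $\F_p^\times/\{\pm1\}$. Theorems~\ref{th:kohler} and~\ref{th:GS} complete the proof.
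\end{proof}

\begin{cor}
Cancellation of direct summands holds among the objects of finite type in $KK^G$ if and only if $p\leq3$.
\end{cor}

\begin{proof}
The data (a)--(d) of one summand are determined by those of the sum and of the other summand. The group in (e) is trivial for $p\leq3$. For $p\geq5$, take two modules with completion $S(0,1,2,3;1,1)$ that differ only in $\delta$. They become isomorphic after adding $P_1$, which has ends $0$ and $1$.
\end{proof}

\subsection{Beyond finite generation}
An action on an algebra with finitely generated $K$-theory need not have finite type. The strings and bands still control its behavior at $p$, although arbitrary countable modules now enter away from $p$.

Exchanging $x$ and $y$ defines an anti-automorphism of $\Lambda$. It makes the Pontryagin dual $X^\vee=\Hom_{\Z_p}(X,\Q_p/\Z_p)$ of an exact $\hL$-module into an exact module.

\begin{prop}
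Consider the objects $A$ of the bootstrap class for which multiplication by $p$ on $K_*(A)$ has finite kernel and cokernel. Their $KK^G$-equivalence classes correspond bijectively to isomorphism classes of maps $E\to X^\vee$, where $E$ is a countable $\Lambda[1/p]$-module and $X$ is a finite sum of strings and bands.
\end{prop}

\begin{proof}
Let $A[1/p]$ be the tensor product of $A$ with the UHF algebra of type $p^\infty$, and form the exact triangle $A\to A[1/p]\to B$. The module $Y=M(B)$ is $p$-power torsion, and $Y^0$ and $Y^3$ are Artinian groups by hypothesis. An element of $Y^1$ killed by $x$ lies in $xY^0$, and an element of $Y^2$ killed by $y$ lies in $yY^3$. The same applies to $Y^4$ and $Y^5$. So the submodule of $Y$ killed by $J$ is finite. By Nakayama's lemma for compact modules, $Y=X^\vee$ with $X$ finitely generated and exact.

For a $\Lambda[1/p]$-module $E$, the group $\Ext^1_\Lambda(E,X^\vee)$ is dual to $\Tor_1^{\Lambda[1/p]}(X[1/p],E)$. This vanishes because $X[1/p]$ is torsion-free. By Theorem~\ref{th:kohler}, the morphism $A[1/p]\to B$ is determined by $M(A)[1/p]\to X^\vee$, and $A$ is its fiber.

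Conversely, every map $E\to X^\vee$ is induced by a morphism $A'\to B$ in the bootstrap class. Its fiber $A$ has $A[1/p]\cong A'$. It has the same mod $p$ $K$-theory as $B$, up to a shift, and this is finite.
\end{proof}

\section{Topological consequences of the splitting theorem}

In this section we prove Theorem~\ref{th:intro-comm}. The obstructions come from localization and from Adams operations. In the other direction, the splitting theorem lets us lift a presentation to stable homotopy theory one arrow at a time.

\medskip

\subsection{Lifting the arrows}
The functor $X\mapsto C_0(X\setminus\ast)$ on finite pointed $G$-complexes takes smash products to tensor products and cofiber sequences to exact triangles. By Bott periodicity it takes complex representation spheres to objects isomorphic to $\C$. It therefore extends to finite $G$-spectra. Composing with Spanier--Whitehead duality gives a covariant functor $F$ to $KK^G$, for which $KK_0^G(FY,FZ)=[Y,KU_G\wedge Z]^G$. We write $M(Z)$ for $M(FZ)$, and we extend this notation to retracts of finite spectra.

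Let $\lambda$ be the representation with character $t$. The cofiber $W$ of $G_+\to S^0$ is the $1$-skeleton of $S^\lambda$. Up to an equivalence of the target, the collapse $S^\lambda\to S^2\wedge G_+$ is the transfer smashed with $S^\lambda$. So $S^{-\lambda}\wedge W$ is dual to $W$, and $FW\cong C_0(W\setminus\ast)=D$. Put
\[
Y_0=G_+,\qquad Y_1=S^0,\qquad Y_2=W,\qquad Y_{i+3}=\Sigma Y_i\quad(i=0,1,2).
\]
Then $FY_i$ represents $M^i$.

A \dfn{model} of the vertex $i$ is a spectrum $S^V\wedge Y_i$, with $V$ a virtual complex representation. Its invariant is $P_i$. Its underlying spectrum is a wedge of spheres of a single dimension, which we call the \dfn{dimension} of the model. A model of $0$ or $3$ is determined by its dimension.

An arrow $i\to j$ on side $e$ generates the $R_e$-module $\Hom(P_j,P_i)$. A \dfn{lift} of the arrow is a map from a model of $j$ to a model of $i$ that induces a generator of this module. A \dfn{$p$-adic lift} is one that does so after completion.

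\begin{lemma}\label{le:lift}
Every arrow has a lift that raises dimension by $1$ if $e=1,4$ and preserves dimension otherwise. An arrow on side $1$ or $4$ also has a $p$-adic lift that changes dimension by $1-2(p-1)$. In each case either the source or the target can be prescribed.
\end{lemma}

\begin{proof}
By suspending and smashing with spheres $S^V$, it is enough to find one lift of each kind on sides $0$, $1$, and $2$. Two opposite maps on side $e$ are both generators if their composite is a unit multiple of $\pi_e$. Apply this to
\[
S^0\to G_+\to S^0,\qquad S^0\to W\to S^\lambda,\qquad\Sigma G_+\to W\to\Sigma G_+.
\]
The first composite induces $N(t)$ and the second induces the Euler class $1-t$. The third is a factorization of $1-s$, which exists because $1-s$ becomes null on composing with $\Sigma G_+\to S^1$.

For the $p$-adic lifts, begin with $p-[G]\colon S^0\to S^0$. This map has underlying degree $0$ and fixed point degree $p$. The complex $S^{(p-2)\lambda}\wedge W$ is obtained from $S^0$ by attaching free cells of dimension at most $2p-3$. Our map extends over the $1$-cells because its underlying degree is zero. The later obstructions lie in the stable stems $\pi_1,\dots,\pi_{2p-4}$, which are finite of order prime to $p$. After multiplying by an integer prime to $p$ we therefore obtain an extension
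\[
\varphi\colon S^{(p-2)\lambda}\wedge W\to S^0.
\]
The composite of $\varphi$ with $S^0\to W$ is nonequivariantly null. So it extends over one more free cell, to a map $\varphi'\colon S^{(p-1)\lambda}\to W$.

A map $S^{k\lambda}\to S^0$ with fixed point degree $d$ induces $d/\pi_1^k$ on side $1$, up to a unit. One sees this by restricting it to $S^0$. Now precompose $\varphi$ with $S^{(p-2)\lambda}\to S^{(p-2)\lambda}\wedge W$, and follow $\varphi'$ by $W\to S^\lambda$. Both composites have valuation $(p-1)-(p-2)=1$. Hence $\varphi$ and $\varphi'$ are $p$-adic lifts.
\end{proof}

\subsection{Actions of finite type}

\begin{prop}\label{pr:necessary}
A commutative $G$-$C^*$-algebra of finite type satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{th:intro-comm}.
\end{prop}

\begin{proof}
Write the algebra as $C_0(X\setminus\ast)$ with $X$ compact, so that $M^i=\widetilde K^0_G(X\wedge Y_i)$. By Segal's localization theorem \cite{S}, inverting $1-t$ in $\widetilde K_G^*(X)$ gives $\Z[\zeta_p,1/p]\otimes\widetilde K^*(X^G)$. The even and odd parts are the components of $M[1/p]$ on sides $1$ and $4$. Since the prime of $\Z[\zeta_p]$ above $p$ is principal, this proves (i).

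For $k$ prime to $p$, the Adams operation $\psi^k$ extends to a stable multiplicative operation on $KU_G[1/k]$ \cite{HK}. It is bijective on the coefficients, hence on finite complexes, and hence by continuity on compact spaces. It therefore induces a ring automorphism $\theta$ of $\hL$ that fixes the classes of stable maps, together with a $\theta$-semilinear automorphism of $\hM$. Thus applying $\theta$ to the coefficients in a presentation of $\hM$ gives another presentation of $\hM$.

The automorphism $\theta$ multiplies $x_e$ and $y_e$ by units, with residues $a_e$ and $b_e$, say. These residues are the same for any unit multiples of the arrows. Since $\theta(t)=t^k$ and $\theta(s)=s$, we have $a_eb_e=k$ for $e=1,4$ and $a_eb_e=1$ otherwise. The maps in the cofiber sequence
\[
Y_0\to Y_1\to\dots\to Y_5\to S^2\wedge Y_0
\]
are lifts of the $y_e$. The last term is identified with $Y_0$ by the Bott class in $\widetilde K^0(S^2)$, which $\psi^k$ multiplies by $k$. So $\prod_eb_e=k$.

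Let $w$ be a cyclic word. Let $\xi_e$ and $\eta_e$ count the occurrences of $x_e$ and $y_e$ in the relations \eqref{eq:string}, with a minus sign if $e$ is even. The difference $\xi_e-\eta_e$ is the winding number $\omega$ of the walk around the hexagon, whatever $e$ is. Also $2\nu(w)=\xi_1+\eta_1+\xi_4+\eta_4$, so that $\nu(w)=\xi_1+\xi_4-\omega$. Therefore
\[
\prod_ea_e^{\xi_e}b_e^{\eta_e}=\prod_e(a_eb_e)^{\xi_e}\cdot\Bigl(\prod_eb_e\Bigr)^{-\omega}=k^{\nu(w)}.
\]
By Theorem~\ref{th:split}(b), applying $\theta$ replaces $T_w$ by $k^{-\nu(w)}T_w$. Uniqueness of the splitting gives (ii).
\end{proof}

\begin{prop}\label{pr:sufficient}
A finitely generated exact module satisfying \textup{(i)} and \textup{(ii)} is the invariant of a commutative $G$-$C^*$-algebra.
\end{prop}

\begin{proof}
Call a module realizable if it is such an invariant. Finite sums of realizable modules are realizable. If $f$ is a self-map of a finite $G$-spectrum $Z$, then the colimit of $M(Z)$ along $f$ is realizable. Indeed, after suspension by a complex representation the dual of $f$ is a self-map of a finite complex, and we take the inductive limit of its algebra of functions. In particular, the invariant of any retract of a finite spectrum is realizable. By Theorem~\ref{th:intro-classify}, it remains to produce the data (a)--(e) one piece at a time.

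\smallskip\noindent
(1) \emph{Strings.} Choose a model for the first vertex of the walk, and follow the walk using the lifts of Lemma~\ref{le:lift}. This assigns models to the generators and relations. It also gives a map between their wedges that induces \eqref{eq:string} up to units of the rings $R_e$. Its cofiber $Z$ has $\hM(Z)\cong S(w)$. After inverting $p$ the presentation is split injective, so $M(Z)$ has no prime-to-$p$ torsion and its ideal classes are trivial.

\smallskip\noindent
(2) \emph{Bands.} Let $r$ be the order of $\nu(w)$ in $\Z/(p-1)$. By (ii), $T_w$ is conjugate to $\mu T_w$ for a primitive $r$th root of unity $\mu\in\F_p$. The invariant factors of $T_w$ have nonzero constant term, so they are polynomials in $z^r$. By \eqref{eq:unroll}, $B(w,T_w)\cong B(w^r,T)$ for some $T$. Write $\nu(w^r)=(p-1)j$.

The walk of $w^r$ uses two adjacent sides, so it visits $0$ or $3$. Start at such a visit and lift the walk as in (1). The dimension changes in total by $-2(p-1)j$. If $j>0$, the walk takes at least $j$ steps on side $1$, and we use the $p$-adic lifts for $j$ of them. If $j<0$, we do the same for $|j|$ steps on side $4$. The total change is now zero. The last model is then equivalent to the first, and the lifted walk closes up.

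Take as many copies of each model as the size of $T$, and insert an integer matrix in one run. By Theorem~\ref{th:split}(b) we can choose this matrix so that the cofiber $Z$ has $\hM(Z)\cong B(w^r,T)$. The module $M(Z)$ is finite. The colimit along a suitable integer prime to $p$ removes its prime-to-$p$ part.

\smallskip\noindent
(3) \emph{Torsion prime to $p$.} Let $q$ be prime to $p$. The colimit of $M(S^0/q)$ along $p-[G]$ is $R_1/q$ on side $1$. Suspension gives the same on side $4$.

For $e=0,5$ the ring $R_e$ is a quotient of $\Z[G]=\End(P_0)$. Given a nonzero ideal $\mathfrak a\subset R_e$ prime to $p$, let $\Z[G]\subset I\subset\Q[G]$ be the module with $I/\Z[G]=\mathfrak a^{-1}/R_e$. It is locally free, hence projective. So it defines a retract $Y_I$ of a finite wedge of copies of $G_+$, with a map $G_+\to Y_I$. The cofiber realizes $R_e/\mathfrak a$ on side $e$. Suspension handles $e=3,2$. Sums of these modules give all the $U_e$ allowed by (i).

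\smallskip\noindent
(4) \emph{Ideal classes and $\delta$.} Let $Z$ be as in (1), and let $e\neq1,4$ be an end of its word. The generator at that end gives a map $S^n\wedge G_+\to Z$, after composing with a lift on side $e$ if necessary. On invariants this map is an isomorphism on side $e$ once $p$ is inverted. Form the homotopy pushout along $S^n\wedge G_+\to S^n\wedge Y_I$. This replaces $L_e$ by $\mathfrak a^{-1}L_e$. It changes neither the completion nor the other sides, and it introduces no torsion. For $e=2,5$ we obtain every ideal class in this way, and for $e=0$ every value of $\delta$.
\end{proof}

\subsection{The whole bootstrap class}

\begin{proof}[Proof of Theorem~\ref{th:intro-comm}]
Commutative algebras lie in the bootstrap class. The first assertion therefore follows from Propositions~\ref{pr:necessary} and~\ref{pr:sufficient} and Theorem~\ref{th:kohler}. For odd $p$, Example~\ref{ex:cuntz} with $k=1$ has no commutative model.

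Let $p=2$ and let $\sigma$ be the real sign representation. Then $W=S^\sigma$. The construction of $\varphi\colon S^\sigma\to S^0$ meets no obstruction, so $\varphi$ has fixed point degree $2$ and is a lift. Consequently all twelve arrows lift to maps among the six models
\[
G_+,\quad S^0,\quad S^\sigma,\quad S^1\wedge G_+,\quad S^1,\quad S^{1-\sigma}.
\]
Dualize, and suspend by one large complex representation. This gives commutative algebras $A_i$ with invariants $P_i$ such that every map $P_i\to P_j$ is induced by an equivariant $*$-homomorphism.

By Theorem~\ref{th:kohler} and the Eilenberg swindle, a countable exact module is the cokernel of an injection $\bigoplus_kP_{i_k}\to\bigoplus_lP_{j_l}$ between countable sums. Each column of this map has finitely many nonzero entries, so it is induced by a $*$-homomorphism $A_{i_k}\to\bigoplus_lA_{j_l}$. Suspend once more, and compress the $k$th of these maps into the $k$th of a sequence of disjoint intervals. Their ranges are then orthogonal, so they assemble to a $*$-homomorphism on the direct sum. Its mapping cone is commutative and has the required invariant, up to suspension.
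\end{proof}

\section{Proof of the splitting theorem}\label{se:proof}

In this section we prove Theorem~\ref{th:split}.

\subsection{Proof outline}
We restrict the minimal resolution of an exact module to one side of the hexagon, where it splits into strands, shortest first. The lengths of the strands put a flag on the space of generators and on the space of relations at each vertex. Since a vertex lies on two sides, each space receives two flags. We show that these flags determine the module, and then we find bases adapted to all of them at once. The last step repeatedly refines one flag by the other, as in the classification of $F$-zips \cite{MW}.

\medskip

We begin with the linear algebra. Let $\cG$ be a directed graph, whose vertices we call nodes. At each node, fix a total order on the incoming arrows together with an extra symbol $\ast$. Fix another on the outgoing arrows together with $\ast$.

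\begin{defn}
A \dfn{flag system} on $\cG$ consists of $\F_p$-vector spaces $V_a$, one for each node and of finite total dimension, with the following structure. Each $V_a$ has a left flag and a right flag, whose graded pieces are indexed by the incoming and the outgoing ordered set, respectively. Each arrow $\alpha\colon a\to b$ carries an isomorphism from the right piece $\alpha$ of $V_a$ to the left piece $\alpha$ of $V_b$.
\end{defn}

A finite path $\gamma$ in $\cG$ gives a flag system $V(\gamma)$ with one basis vector for each visit to a node. This vector belongs to the left piece of the arrow by which the path arrives and to the right piece of the arrow by which it leaves, with $\ast$ used at the two ends. The isomorphisms send each basis vector to the next. In the same way, a closed path and a matrix $T\in\GL_m(\F_p)$ give a system $V(\gamma,T)$. It has a copy of $\F_p^m$ at each visit, and the composite around the path is $T$.

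\begin{lemma}\label{le:flags}
Every flag system is a direct sum of systems $V(\gamma)$ and of systems $V(\gamma,T)$ for distinct primitive closed paths, taken up to rotation. The paths, their multiplicities, and the conjugacy classes of the matrices form a complete set of invariants.
\end{lemma}

\begin{proof}
We first construct a derived system. For an arrow $\alpha\colon a\to b$, let $V_\alpha$ denote either of the two pieces that it identifies. This space inherits a left flag from $V_a$ and a right flag from $V_b$. If $(F_\alpha)$ and $(F'_\beta)$ are the left and right flags at a node, put
\[
E=F_\alpha\cap F'_\beta,\qquad E_1=F_{<\alpha}\cap F'_\beta,\qquad E_2=F_\alpha\cap F'_{<\beta},\qquad V_{\alpha\beta}=E/(E_1+E_2).
\]
When $\alpha$ and $\beta$ are arrows, $E/E_1$ is step $\beta$ of the right flag of $V_\alpha$, and $E/E_2$ is step $\alpha$ of the left flag of $V_\beta$. In both flags the corresponding graded piece is $V_{\alpha\beta}$. So the $V_\alpha$ form a flag system on the graph whose nodes are the arrows of $\cG$ and whose arrows are the paths of length two. This construction is an additive functor.

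We claim that the spaces $V_a$ can be decomposed into \emph{blocks} so that each step of each flag is a sum of blocks, and the isomorphisms carry images of blocks onto images of blocks. If every flag has at most one nonzero piece, take the $V_a$ themselves. Otherwise we pass to the derived system. If some piece indexed by $\ast$ is nonzero, the derived system has smaller total dimension. If not, it has the same total dimension and more nonzero spaces. By induction we may assume that it has been decomposed into blocks.

These blocks decompose each $V_{\alpha\beta}$ into subspaces $B$, and they provide sections $B\to E/E_1$ and $B\to E/E_2$. If $\alpha$ or $\beta$ is $\ast$, we choose the missing data arbitrarily. The map
\[
E\longrightarrow E/E_1\times_{V_{\alpha\beta}}E/E_2
\]
is surjective, so the two sections have a common lift $B\to E$. Any choice of complements to $E_1+E_2$ in $E$, for all $\alpha$ and $\beta$, splits both flags of $V_a$. The lifts of the $B$ therefore split both flags. Their images in the $V_\alpha$ are the given blocks, which proves the claim.

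Each block has at most one predecessor and one successor, so the blocks form chains and cycles of isomorphisms. A chain is a sum of copies of one $V(\gamma)$. The cycles lying over powers of a primitive closed path $\gamma$ combine into one $V(\gamma,T)$.

For uniqueness, derive $n$ times. The nodes become the paths $\beta$ of length $n$ in $\cG$. The space at $\beta$ has dimension $o(\beta)$, the number of occurrences of $\beta$ in the summands, where an occurrence in $V(\gamma,T)$ is weighted by the size of $T$. The multiplicity of $V(\beta)$ is then the invariant
\[
o(\beta)-\sum_\alpha o(\alpha\beta)-\sum_{\alpha'}o(\beta\alpha')+\sum_{\alpha,\alpha'}o(\alpha\beta\alpha').
\]
For large $n$ the summands $V(\gamma)$ have disappeared, and distinct positions on the primitive closed paths begin distinct paths of length $n$. What remains is a disjoint union of cycles of isomorphisms, whose composites are the matrices $T$ up to conjugacy.
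\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Let $X$ be finitely generated and exact, and let $d\colon Q\to P$ be its minimal resolution from Proposition~\ref{pr:resolution}. Put $\overline P=P/\widehat JP$ and $P_{(e)}=\widehat\Gamma_e\otimes_{\hL}P$, and use the same notation for $Q$. Then $P_{(e)}/c_eP_{(e)}=\overline P^e\oplus\overline P^{e+1}$. Each map $d\colon Q_{(e)}\to P_{(e)}$ is injective, as one sees by inverting $p$. A basis of a projective module will mean a set of generators, each lying at one vertex, that decomposes it into indecomposable projectives.

\medskip\noindent
\emph{Step 1: Split one side into strands.} Fix $e$ and write $c=c_e$. Every nonzero entry of $d\colon Q_{(e)}\to P_{(e)}$ is a unit of $\hR_e$ times a power $c^\ell$, and $\ell\geq1$ by minimality. Choose an entry with $\ell$ as small as possible, say
\[
dr=uc^\ell g+\sum u'c^{\ell'}g'.
\]
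Replace $g$ by $ug+\sum u'c^{\ell'-\ell}g'$, so that $dr=c^\ell g$. If the image of another basis element $r''$ has a term $u''c^{\ell''}g$, replace $r''$ by $r''-u''c^{\ell''-\ell}r$. The strand $r\mapsto c^\ell g$ of length $\ell$ now splits off, and we repeat. Since $d$ is injective, every basis element of $Q_{(e)}$ is used. We regard the unused basis elements of $P_{(e)}$ as strands of length $\infty$.

\medskip\noindent
\emph{Step 2: Form the flag system.} In $Q_{(e)}/cQ_{(e)}$, the strands of length at least $\ell$ span the image of $d^{-1}(c^\ell P_{(e)})$. In $P_{(e)}/cP_{(e)}$, those of length at most $\ell$ span the image of $\{g:c^\ell g\in dQ_{(e)}\}$. So these flags do not depend on the bases. The equation $dr=c^\ell g$ defines an isomorphism between their graded pieces of length $\ell$, for each finite $\ell$.

Let $\cG$ have twelve nodes, carrying the spaces $\overline P^i$ and $\overline Q^i$. For each side $e$, each vertex $i$ of $e$, and each $\ell\geq1$, join $\overline P^i$ to $\overline Q^j$, where $j$ is reached from $i$ by $\ell$ steps along $e$. Direct this arrow toward $\overline Q^j$ if $e$ is odd and toward $\overline P^i$ if $e$ is even. Let $\ast$ index the pieces of length $\infty$. Every vertex lies on one even side and one odd side, so we obtain a flag system on $\cG$. It is functorial in $X$, because null-homotopic maps of minimal resolutions vanish modulo $\widehat J$.

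Paths in $\cG$ that begin and end among the $\overline P^i$ are the same as words, and closed paths are the same as cyclic words. The systems of $S(w)$ and $B(w,T)$ are $V(w)$ and $V(w,T)$.

\medskip\noindent
\emph{Step 3: Recover the module.} Suppose the flag systems of $X$ and $X'$ are isomorphic. Write the isomorphism on side $e$ in the bases of Step 1. Because it respects the flags and their identifications, it is a linear combination of maps of three kinds. Each goes from a strand $(r,g)$ of length $\ell$ to a strand $(r',g')$ of length $\ell'$:
\begin{enumerate}[(i)]
\item $r\mapsto r'$, where $\ell<\ell'<\infty$;
\item $g\mapsto g'$, where $\ell>\ell'$ or $\ell=\ell'=\infty$;
\item $r\mapsto r'$ and $g\mapsto g'$, where $\ell=\ell'<\infty$.
\end{enumerate}
Each of these lifts to a chain map over $\widehat\Gamma_e$. In case (i) we also send $g$ to $c^{\ell'-\ell}g'$. In case (ii) we also send $r$ to $c^{\ell-\ell'}r'$, if $\ell$ is finite. Case (iii) needs no change.

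We now have a chain map on every side, and the two maps meeting at a vertex agree on $\overline P^i$ and on $\overline Q^i$. By Proposition~\ref{pr:order} they glue to a chain map over $\hL$. It is an isomorphism by Nakayama's lemma. Thus $X\cong X'$.

\medskip\noindent
\emph{Step 4: Conclude.} Decompose the flag system of $X$ by Lemma~\ref{le:flags}. The spaces $\overline Q^i$ have no nonzero pieces indexed by $\ast$, so every path that occurs is a word. Steps 2 and 3 now give part (a).

In the situation of (b), the isomorphisms of the flag system carry $g_{k-1}$ to $u_{2k-1}^{-1}u_{2k}g_k$. Along a path these scalars can be absorbed into the basis, and around a closed path they multiply $T$ by $u$. This gives (b).

Finally, $S(w)$ is indecomposable by the uniqueness in (a). Its endomorphism ring is finite over $\Z_p$, and so it is local. This ring acts on the $2n$th derived system of $V(w)$, which is one-dimensional. Its residue field is therefore $\F_p$, which proves (c).
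\end{proof}

\end{document}
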